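\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{T}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\Bo}{B^{\circ}}

\begin{document}

\title{Trees of definable sets over algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the tree of balls meeting a definable set over an algebraically
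closed valued field of any characteristic and any residue characteristic.
Over spherically complete fields and over $\mathbb C_p$, equivalence up to
isometry or up to risometry is a definable condition, and in a family it is
controlled by the valuations or leading terms of finitely many polynomials.
Each tree is built from finite skeletons in boundedly many steps. The known
results of this kind in residue characteristic $0$ rest on
t-stratifications, which do not exist in residue characteristic $p$; we
construct a substitute. As an application, every variety over an
algebraically closed field has a canonical stratification, compatible with
smooth morphisms, along whose strata it is infinitesimally homogeneous.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $K$ be a valued field and let $X\subset K^n$ be definable. The closed
balls which meet $X$ form a tree $\Tr(X)$. For $X \subset \bbZ_p^n$, counting
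its nodes gives a Poincar\'e series, which is rational by a theorem of Denef
\cite{Den}. Halupczok conjectured in \cite{Hal10} that this has a structural
reason. The tree should consist of a skeleton with finitely many bifurcations
and of side branches which are trivial in one direction and otherwise of the
same form, nested at most $\dim X$ times. In Section~7.2 of that article he
asked for a similar description over two other classes of fields: Henselian
fields of residue characteristic $0$, and algebraically closed valued fields.

Over an infinite residue field, one has to remember how the children of a
node lie in affine space. The corresponding notion of isomorphism was
introduced in \cite{Hal14}. A \emph{risometry} is a bijection $\phi$ which
preserves the leading terms $\rv$ of differences:
\[
v\bigl(\phi(x)-\phi(y)-(x-y)\bigr)>v(x-y)\qquad\text{for }x\ne y.
\]
In residue characteristic $0$, definable sets are well understood up to
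risometry. Halupczok \cite{Hal14} constructed t-stratifications and deduced
his conjecture for large $p$. Bradley-Williams and Halupczok \cite{BWH} proved
that the existence of a risometry is a definable condition and obtained
canonical stratifications, which Monreal \cite{Mon} made functorial.

These proofs make $X$ invariant under translations, up to risometry, on all
balls away from a small set. In residue characteristic $p$ this is
impossible already for the curve $y=x^p$ (Example~\ref{ex:frob}). Hensel
minimality \cite{CHRV} does not apply in characteristic $p$, and in mixed
characteristic it works up to a bounded power of $p$. The introduction of
\cite{Mon} raises the problem of extending \cite{BWH} to positive
characteristic and regards it as out of reach of model theory.

The aim of this article is to treat algebraically closed valued fields
without any assumption on the characteristics. We call such a field
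\emph{good} if it is spherically complete, or if it is complete, separable
and of rank one. Examples are the Hahn fields $k((t^{\bbQ}))$, with $k$
algebraically closed, and $\mathbb C_p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be good and let $(X_q)_{q\in Q}$ be a family of subsets of $K^n$
which is definable over $R$, where $R$ is $\bbZ$ or a subfield of $K$.
\begin{enumerate}
\item The set of pairs $(q,q')$ such that some risometry of $K^n$ maps $X_q$
onto $X_{q'}$ is definable over $R$.
\item There are polynomials $g_1,\dots,g_r$ over $R$ such that this risometry
exists whenever $\rv(g_i(q))=\rv(g_i(q'))$ for all $i$.
\item Both statements also hold with isometries and $v$ in place of
risometries and $\rv$.
\end{enumerate}
If $R=\bbZ$, then the same formulas and polynomials work for all good $K$.
\end{thm}

The full version, Theorem~\ref{thm:full}, also applies to functions. It gives
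the following metric finiteness theorem. (Finiteness of the homotopy types of
the associated Berkovich spaces is due to Hrushovski and Loeser \cite{HL}.)

\begin{cor}\label{cor:finite}
For all $n$ and $e$ there is an $N$ with the following property. For every
algebraically closed field $k$, the polynomials of degree at most $e$ in
$k[X_1,\dots,X_n]$ fall into at most $N$ classes, where $f$ and $g$ are
equivalent if $v\circ g\circ\phi=v\circ f$ for some isometry $\phi$ of
$k((t^{\bbQ}))^n$.
\end{cor}

Our substitute for t-stratifications asks for homogeneity in place of
translation invariance.

\begin{thm}\label{thm:strat}
Let $K$ be good and let $X\subset K^n$ be definable. There are $N\in\mathbb N$
and Zariski closed sets
$\emptyset=S_{-1}\subset S_0\subset\dots\subset S_n=K^n$ with
$\dim S_j\le j$, such that for each closed ball $B$ disjoint from $S_{j-1}$
there is a coordinate projection $\pi\colon K^n\to K^j$ as follows.
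\begin{enumerate}
\item Any fiber of $\pi$ in $B$ is mapped onto any other one by a risometry
of $B$ which preserves $X$ and all $S_i$.
\item Each fiber of $\pi$ in $B$ contains at most $N$ points of $S_j$.
\end{enumerate}
\end{thm}

From this we obtain the structure of the tree. The children of a closed ball
$B$ form an $n$-dimensional affine space over the residue field $k$. The
risometries of $B$ preserving $X$ act on it through a group of translations
$G_B\subset k^n$. This group is algebraic, though not always a vector space.
Set $\rho(B):=\dim G_B$.

\begin{thm}\label{thm:tree}
Let $K$ be good and let $X\subset K^n$ be definable.
\begin{enumerate}
\item The function $\rho$ is definable. If $b\subset B$ are closed balls,
then $\rho(b)\ge\rho(B)$. If $B$ meets $X$, then $\rho(B)\le\dim X$.
\item There is an $N$ such that each closed ball $B$ contains $N$ points with
the following property. Every closed ball $b\subset B$ with $\rho(b)=\rho(B)$
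is mapped, by a risometry of $B$ preserving $X$, to a ball containing one of
these points.
\end{enumerate}
\end{thm}

Thus, modulo risometries, the nodes below $B$ with the same value of $\rho$
form a skeleton with finitely many bifurcations. On its side branches $\rho$
is larger, and inside $\Tr(X)$ this can happen at most $\dim X$ times in
succession. No precise conjecture for algebraically closed fields is stated
in \cite{Hal10}. Theorem~\ref{thm:tree} is our answer to the question asked
there, with $G_B$ in the role of the trivial directions.

We now turn to varieties over an algebraically closed field $k$, with
$K=k((t^{\bbQ}))$ and valuation ring $\cO$. For $a\in X(k)$, let $U_a(X)$ be
the set of $\cO$-points of $X$ which reduce to $a$. Risometries of $U_a(X)$
make sense independently of an embedding of $X$ (Subsection~\ref{sub:var}).
Whitney stratifications need not exist in characteristic $p$
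(Example~\ref{ex:umb}), but the following ones do.

\begin{thm}\label{thm:var}
Each variety $X$ over $k$ has a canonical filtration by closed subvarieties
$\emptyset=S_{-1}(X)\subset S_0(X)\subset\cdots$, with $S_j(X)=X$ for
$j\ge\dim X$, which has the following properties.
\begin{enumerate}
\item $S_j(X)\setminus S_{j-1}(X)$ is empty or smooth of pure dimension $j$.
\item For each $k$-point $a$ of this stratum, the risometries of $U_a(X)$
preserving the filtration act transitively on $U_a(S_j(X))$.
\item If $f\colon Y\to X$ is smooth of relative dimension $r$, then
$S_{j+r}(Y)=f^{-1}(S_j(X))$.
\end{enumerate}
Each $S_{j-1}(X)$ is the smallest possible choice for (1) and (2), given the
higher terms.
\end{thm}

We also prove that riso-triviality, the central notion of \cite{BWH}, is
definable in all characteristics (Corollary~\ref{cor:triv}). Hence the
riso-triviality dimension of an embedded variety is a constructible function
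in characteristic $p$; this question is left open in the introduction of
\cite{Mon}.

In residue characteristic $0$, the statements on risometries over spherically
complete fields are contained in or close to \cite{Hal14,BWH,Mon}, and the
first two of these articles allow more general fields and languages. We use
none of their theorems. We do borrow from \cite{Hal14} the descending
induction on the dimension of a bad set, and from \cite{BWH} the use of
spherical completeness to build risometries which need not be definable. The
rest of the method is a back-and-forth analysis in the classical style
\cite{Hod}. The point is to show that it stops after finitely many steps.

\medskip

Section~\ref{sec:not} fixes notation. Section~\ref{sec:ex} gives two examples
and a key result on the homogeneity of balls (Proposition~\ref{prop:key}).
In Section~\ref{sec:cmp} we define approximations to ``being risometric'', and
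in Section~\ref{sec:main} we show that they stabilize and deduce
Theorem~\ref{thm:main}. The other results are proved in
Section~\ref{sec:res}, and Section~\ref{sec:gen} lists what remains open.

\section{Notation}\label{sec:not}

\subsection{Balls and their children}

From now on, $K$ is algebraically closed and $v\colon K\to\Gamma\cup\{\infty\}$
is a non-trivial valuation, with valuation ring $\cO$, maximal ideal $\fm$ and
residue field $k$. For $x\in K^n$ we set $v(x):=\min_i v(x_i)$. The leading
term $\rv(x)$ is the class of $x$ under the relation
``$x=x'$ or $v(x-x')>v(x)$''.

The letter $\delta$ stands for either $\rv$ or $v$, so that we can treat
risometries and isometries together. A \emph{$\delta$-map} is a map $\phi$
between subsets of $K^n$ with $\delta(\phi(x)-\phi(y))=\delta(x-y)$ for all
$x,y$.

The closed and open balls of radius $\gamma\in\Gamma$ are
\[
B(x,\gamma):=\{y\mid v(y-x)\ge\gamma\},\qquad
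\Bo(x,\gamma):=\{y\mid v(y-x)>\gamma\}.
\]
We count $K^n$ as an open ball. Two balls are \emph{congruent} if one is a
translate of the other. A bijective $\delta$-map from a ball to itself
extends by the identity to every larger ball.

The \emph{children} of a closed ball $B$ are the open balls of the same
radius inside $B$. A parametrization $u\mapsto b+cu$ of $B$ by $\cO^n$
identifies them with $k^n$. A bijection between the children of two congruent
closed balls is \emph{admissible} if $\delta=v$, or if $\delta=\rv$ and it is
induced by a translation. Bijective $\delta$-maps induce admissible
bijections.

For a non-zero polynomial $f$, we scale $f(b+cU)$ so that its coefficients lie
in $\cO$ but not all in $\fm$. Its image $\bar f\in k[U]$ is the
\emph{reduction of $f$ on $B$}. If $\bar f$ is constant, then $\rv(f)$ is
constant on $B$. Otherwise $f$ has a zero in $B$.

\subsection{Model theory}

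Let $R$ be $\bbZ$ or a valued field, and let $T_R$ be the theory of
algebraically closed non-trivially valued fields over $R$. For $R=\bbZ$ we do
not fix the characteristics. We use the following standard facts; see
\cite[Section~2.1]{HHM}. The theory $T_R$ eliminates quantifiers, so it is
model complete. Definable subsets of $\Gamma$ are finite unions of points and
intervals. Definable subsets of $k^n$ are constructible, of bounded degree in
each definable family. Moreover, the children of a ball which meet a variety
of dimension at most $j$ form a set of dimension at most $j$.

A \emph{coloring} is a definable map $\chi\colon K^n\to\delta(K)^s$. Finite
tuples of definable sets are regarded as colorings by means of their
characteristic functions.

As usual, $\bbK$ denotes a large saturated model, and $M$ denotes a small
subfield of it. An \emph{$M$-variety} is the zero set of a family of
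polynomials over $M$. For non-empty $A\subset\bbK^n$, let $d_M(A)$ be the least
dimension of an $M$-variety meeting $A$. This is also the least transcendence
degree over $M$ of a point of $A$.

Let $\Aut_\delta(M)$ be the group of field automorphisms $\sigma$ of $\bbK$
over $M$ with $\delta\circ\sigma=\delta$. Such a $\sigma$ acts on $\bbK^n$ as a
bijective $\delta$-map, and it preserves every coloring defined over $M$. Note
that $\Aut_{\rv}(M)\subset\Aut_v(M)$.

\subsection{Automorphisms and nearest points}

The next two lemmas are known; we include short proofs.

\begin{lem}\label{lem:aut}
Let $a,a'\in\bbK^r$. If $\delta(g(a))=\delta(g(a'))$ for all polynomials $g$
over $M$, then $\sigma(a)=a'$ for some $\sigma\in\Aut_\delta(M)$.
\end{lem}

\begin{proof}
The assumption gives an embedding $M(a)\to\bbK$ over $M$ which sends $a$ to
$a'$ and preserves $\delta$. By back-and-forth, it suffices to extend any
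$\delta$-preserving embedding $\sigma$ of a small field $F$ to $F\alg$ and, if
$F=F\alg$, to $F(b)$ for any $b$.

Extend $\sigma$ to an embedding of valued fields $F\alg\to\bbK$. It preserves
$v$, since $v(F\alg)$ is the divisible hull of $v(F)$. Suppose $\delta=\rv$.
Then $\sigma$ induces an automorphism of the residue field $\tilde k$ of
$F\alg$ over that of $F$. The decomposition group of $F\alg/F$ realizes all
such automorphisms, so we may assume that this one is trivial. Now
$f\mapsto\res(\sigma(f)/f)$ induces a homomorphism
$v(F\alg)/v(F)\to\tilde k^\times$. The inertia group realizes all such
homomorphisms, so we may make this one trivial too. (For both facts see
\cite[Chapter~5]{EP}.) Then $\sigma$ preserves $\rv$.

Now let $F=F\alg$ and $b\notin F$. Since polynomials split, it suffices to find
$b'$ with $\delta(b'-\sigma f)=\delta(b-f)$ for all $f\in F$. By saturation we
may restrict to finitely many $f$; let $f_0$ be one nearest to $b$. If
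$\delta=\rv$, take $b':=\sigma f_0+b-f_0$. If $\delta=v$, take $b'$ in a child
of $B(\sigma f_0,v(b-f_0))$ which contains none of the $\sigma f$.
\end{proof}

\begin{lem}\label{lem:near}
If $Z\subset K^n$ is non-empty and Zariski closed and $x\in K^n$, then
$v(x-z)$ attains a maximum on $Z$.
\end{lem}

\begin{proof}
The supremum exists in $\Gamma\cup\{\infty\}$. If it is $\infty$, then
$x\in Z$. Otherwise we may assume that $x=0$ and that the supremum is $0$.
Let $A$ be the image of $\cO[X_1,\dots,X_n]$ in the coordinate ring of $Z$.
If $\fm A=A$, then some $1+h$ with $h\in\fm[X_1,\dots,X_n]$ vanishes on $Z$.
This polynomial has no zero in $B(0,-\epsilon)$ for small $\epsilon>0$, a
contradiction. So there is a prime $P\supset\fm A$. A minimal prime
$P_0\subset P$ meets $\cO$ in $0$, as $A$ has no $\cO$-torsion. A valuation
ring dominating $(A/P_0)_P$ then gives an integral point of $Z$ in a valued
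extension of $K$. By model completeness, $Z$ meets $\cO^n$.
\end{proof}

\section{First examples and the homogeneity of balls}\label{sec:ex}

\subsection{Two examples}

Let $W\subset k^n$ be a subspace. Following \cite{BWH}, a coloring $\chi$ is
\emph{$W$-riso-trivial} on a ball $B$ if there are a risometry $\phi$ of $B$
and a subspace $\tilde W\subset K^n$ lifting $W$ such that $\chi\circ\phi$ is
constant on the cosets of $\tilde W$ in $B$. If a set $X$ is $W$-riso-trivial
on $B$, then in each closed subball the children meeting $X$ form a
$W$-invariant set. A t-stratification provides, among other things, a finite
set $S_0$ such that $X$ is riso-trivial along some line on each ball disjoint
from $S_0$.

\begin{ex}\label{ex:frob}
Let $k$ have characteristic $p$ and let $X$ be the curve $y=x^p$. Suppose
$v(a)<0<v(pa^{p-1})$. The children of $B((a,a^p),0)$ which meet $X$ form the
curve $\bar y=\bar x^p$, which is not invariant under any line. There are
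infinitely many disjoint such balls, so $X$ has no t-stratification. The
curve $\bar y=\bar x^p$ is, however, a subgroup of $k^2$.
\end{ex}

\begin{ex}\label{ex:umb}
Let $K=k((t^{\bbQ}))$ have characteristic $2$ and let $X$ be the surface
$x^2=y^2z$. Off the $z$-axis, $X$ is smooth with tangent plane $dz=0$. So
Whitney's condition (a) fails along the whole axis.

Let $a=(0,0,z_0)$ with $z_0\in k$, and suppose that $X$ is riso-trivial along
a line $W$ on $\Bo(a,0)$. On small balls around smooth points, the children
meeting $X$ form the plane $\bar z=0$, so $W$ lies in this plane. Hence some
risometry preserving $X$ moves $a$ off the axis. This is impossible, since on
small balls around $a$ one sees the plane $\bar x=\sqrt{z_0}\,\bar y$. Thus
the set of points without a trivial direction has dimension $1$, whereas in
characteristic $0$ it is finite. On the other hand, the risometries
$(x,y,z)\mapsto(x+cy,y,z+c^2)$ with $c\in\fm$ preserve $X$ and are transitive
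on the part of the axis in $\Bo(a,0)$.
\end{ex}

\subsection{Moving the fibers of a ball}

The following proposition replaces translation invariance in all our proofs.
Its first step is the classical observation that Hasse derivatives lead to
additive polynomials; compare \cite{Kap}.

\begin{prop}\label{prop:key}
Let $B\subset\bbK^n$ be a closed ball, let $j:=d_M(B)$, and let $H_B$ be the
stabilizer of $B$ in $\Aut_{\rv}(M)$. There is a coordinate projection
$\pi\colon\bbK^n\to\bbK^j$ such that
\begin{enumerate}
\item every point of $\pi(B)$ has transcendence degree $j$ over $M$, and
\item $H_B$ acts transitively on $\pi(B)$.
\end{enumerate}
Consequently, if $Z$ is an $M$-variety of dimension at most $j$, then $\pi$ has
finite fibers on $Z\cap B$, and $H_B$ has finitely many orbits on $Z\cap B$.
\end{prop}

\begin{proof}
\emph{Step 1.} By induction on $n$, we find a coordinate projection $\pi$ to
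some $\bbK^r$ and an $M$-variety $Z_0$ with $\dim Z_0\le r$, such that
$\pi(Z_0\cap B)=\pi(B)$ and no non-zero polynomial over $M$ has a zero in
$\pi(B)$. This forces $r=j$ and gives (1).

If no non-zero polynomial over $M$ has a zero in $B$, take the identity.
Otherwise choose $f$ over $M$ whose reduction $\bar f$ on $B$ is non-constant
and of least possible degree. Each non-zero Hasse derivative of $\bar f$ is
the reduction of the corresponding Hasse derivative of $f$. By minimality,
all Hasse derivatives of $\bar f$ of positive order are constant. Hence
$\bar f(U+U')-\bar f(U)$ does not depend on $U$, and
\[
\bar f=\bar f(0)+P_1(U_1)+\dots+P_n(U_n)
\]
with additive polynomials $P_i$. Say $P_n\ne0$, and write $B=B'\times B_n$.
For \emph{every} $x'\in B'$, the polynomial $f(x',X_n)$ has non-constant
reduction on $B_n$. So it is non-zero and has a root in $B_n$. Apply the
induction hypothesis to $B'$ to get $\pi'$ and $Z_0'$. Let $\pi$ be the
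composite projection, and let $Z_0$ be the smallest $M$-variety containing
\[
\{(x',x_n)\mid x'\in Z_0',\ f(x',x_n)=0,\ f(x',X_n)\ne0\}.
\]

\emph{Step 2.} Let $H$ be the stabilizer of $\pi(B)$ in $\Aut_{\rv}(M)$. Every
polynomial over $M$ has constant leading term on $\pi(B)$, so $H$ is
transitive on $\pi(B)$ by Lemma~\ref{lem:aut}. Let $F$ be the fiber of $Z_0$
over some point of $\pi(B)$; it is finite by (1). Each $H$-orbit in
$Z_0\cap\pi^{-1}(\pi(B))$ meets $F$, so there are finitely many such orbits.
By Lemma~\ref{lem:aut}, they are separated by the leading terms of finitely
many polynomials, so they are definable. Each ball $\sigma(B)$ with
$\sigma\in H$ also meets $F$, so there are finitely many of these balls.

Consider the finitely many definable sets $\pi(O\cap\sigma(B))$, where $O$ is
one of the above orbits and $\sigma\in H$. They generate a finite partition of
$\pi(B)$, whose parts are permuted transitively by $H$. By quantifier
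elimination, exactly one part contains all children of $\pi(B)$ outside some
proper Zariski closed subset of $k^j$. This part is fixed by $H$, so it is the
only part. Hence $\pi(O\cap B)=\pi(B)$ for an orbit $O$ meeting $B$. An element
of $H$ which maps one point of $O\cap B$ to another stabilizes $B$. This
proves (2).

Finally, the fibers of $Z$ over $\pi(B)$ are finite by (1), and by (2) each
$H_B$-orbit in $Z\cap B$ meets any given fiber.
\end{proof}

\section{Comparing trees in finitely many steps}\label{sec:cmp}

\subsection{The relations $\equiv_m$}

\begin{defn}\label{def:eq}
Let $B$ and $B'$ be congruent balls, equipped with colorings $\chi$ and
$\chi'$, and let $x\in B$, $x'\in B'$. We define equivalence relations
$(B,x)\equiv_m(B',x')$ by recursion on $m$. For $A\subset B$, write $[A]^B_m$
for the set of $\equiv_m$-classes of the pairs $(B,y)$ with $y\in A$.

The relation $\equiv_0$ means $\chi(x)=\chi'(x')$. The relation
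$\equiv_{m+1}$ means that $\equiv_m$ holds and that, for each $\gamma$ with
$B(x,\gamma)\subset B$, there is an admissible bijection $\beta$ from the
children of $B(x,\gamma)$ to those of $B(x',\gamma)$ such that
\[
\beta(\Bo(x,\gamma))=\Bo(x',\gamma)\qquad\text{and}\qquad
[c]^B_m=[\beta(c)]^{B'}_m\ \text{ for all children }c.
\]
We write $\equiv_\infty$ for the conjunction of all $\equiv_m$.
\end{defn}

Note that $\equiv_{m+1}$ implies $[B(x,\gamma)]^B_m=[B(x',\gamma)]^{B'}_m$ for
all these $\gamma$, and hence $[B]^B_m=[B']^{B'}_m$.

For colorings from a family defined over $R$, each $\equiv_m$ is expressed by
one formula in all models of $T_R$. If $\delta=\rv$, this is clear by
induction, as $\beta$ must be the translation by $x'-x$. If $\delta=v$, then
$\beta$ exists if and only if the two distinguished children have the same
value of $[\,\cdot\,]_m$ and each value is taken by equally many children on
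both sides. The sets of children in question are constructible of bounded
degree. They have either bounded finite size or cardinality $|k|$, so this
condition is first order too.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\phi\colon B\to B'$ is a bijective $\delta$-map preserving colors,
then $(B,x)\equiv_\infty(B',\phi(x))$ for all $x \in B$.
\item If $x\in b\subset B$ and $x'\in b'\subset B'$, with $b$ and $b'$
congruent balls, then $(B,x)\equiv_m(B',x')$ implies $(b,x)\equiv_m(b',x')$.
\item For a single coloring and $x,x'\in b\subset B$, the relations
$(b,x)\equiv_m(b,x')$ and $(B,x)\equiv_m(B,x')$ are equivalent.
\item Let $\beta$ be an admissible bijection between the children of closed
balls $D$ and $D'$, with $[c]^c_m=[\beta(c)]^{\beta(c)}_m$ for all $c$. Then
$(c,x)\equiv_m(\beta(c),x')$ implies $(D,x)\equiv_m(D',x')$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part follows by induction on $m$, once we name the bijections required
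in Definition~\ref{def:eq}. In (1), use those induced by $\phi$. In (2), use
the given ones; they match points of $b$ with points of $b'$. For the
remaining direction of (3), use the given bijections when
$B(x,\gamma)\subset b$. For other $\gamma$, the points $x$ and $x'$ lie in the
same child, and we use the identity. In (4), use $\beta$ at the radius of $D$
and the given bijections at all other radii.
\end{proof}

In view of (3), for a single coloring we simply write $x\equiv_m x'$.

\subsection{Stable balls}

\begin{defn}
A ball $B$ is \emph{$m$-stable} if $\equiv_m$ and $\equiv_{m+1}$ agree on $B$.
\end{defn}

This is a first order condition. Since $\equiv_{l+1}$ is obtained from
$\equiv_l$ by the same rule for each $l$, it implies that $\equiv_m$ and
$\equiv_\infty$ agree on $B$.

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item Subballs of $m$-stable balls are $m$-stable. An open ball is $m$-stable
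if all its closed subballs around some fixed point are.
\item If $B$ is $m$-stable and $(B,x)\equiv_{m+2}(B',x')$, then $\equiv_m$
and $\equiv_\infty$ agree on the disjoint union of $B$ and $B'$. In
particular, $B'$ is $m$-stable and $(B,x)\equiv_\infty(B',x')$.
\item If all children of a closed ball $D$ are $m$-stable, then $D$ is
$(m+3)$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use Lemma~\ref{lem:basic}~(3). Any finite subset of an open ball lies in a
closed subball.

(2) Each point of $B'$ is $\equiv_{m+1}$-equivalent to a point of $B$. So
$\equiv_m$ and $\equiv_{m+1}$ agree on the disjoint union, and then all later
relations agree with them.

(3) Let $x\equiv_{m+3}x'$ in $D$, and let $\beta$ be the corresponding
bijection at the radius of $D$. Each child $c$ contains a point which is
$\equiv_{m+2}$-equivalent to a point of $\beta(c)$. By
Lemma~\ref{lem:basic}~(2) and part (2), we get
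$[c]^c_l=[\beta(c)]^{\beta(c)}_l$ for all $l$. In the same way,
$(c,x)\equiv_\infty(\beta(c),x')$ for the child $c$ containing $x$. Now apply
Lemma~\ref{lem:basic}~(4).
\end{proof}

\section{The main proofs}\label{sec:main}

\subsection{Idea of proof}

If two points cannot be distinguished by any leading term, then
Lemma~\ref{lem:aut} gives a risometry moving one to the other. The difficulty
is to see that finitely many leading terms suffice. Compactness does not give
this directly, because $\equiv_\infty$ is an infinite conjunction.

We therefore show that $\equiv_m$ stabilizes on each ball $B$, by descending
induction on $j=d_M(B)$. By induction, the subballs which are not yet under
control all meet one variety $Z$ of dimension at most $j$. By
Proposition~\ref{prop:key}, the points of $Z\cap B$ fall into finitely many
classes, and a partition with boundedly many parts can be refined only
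finitely often. However, $Z$ is not canonical, so $Z\cap B$ need not be a
union of classes. Most of the work consists in replacing it by a set $W$ which
is. After that, we check that the classes contain nearest points, and this
lets us pass from $\equiv_\infty$ to actual maps.

\subsection{Stabilization}

\begin{prop}\label{prop:stab}
For every coloring of $\bbK^n$ there is an $m$ such that $\bbK^n$ is
$m$-stable.
\end{prop}

\begin{proof}
Let the coloring be defined over $M$. We prove by descending induction on $j$:
\begin{itemize}
\item[$(*_j)$] each closed ball $B$ with $d_M(B)\ge j$ is $l$-stable for some
$l$.
\end{itemize}
The statement $(*_{n+1})$ is empty. Given $(*_0)$, saturation provides one $l$
for all closed balls, and Lemma~\ref{lem:stable}~(1) finishes the proof.

Assume $(*_{j+1})$. By saturation, there are an $m$ and an $M$-variety $Z$ of
dimension at most $j$ such that every closed ball disjoint from $Z$ is
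$m$-stable. Call a closed ball \emph{critical} if it is not $m$-stable. Fix a
critical ball $B$ with $d_M(B)=j$. All points considered below lie in $B$. By
Proposition~\ref{prop:key}, $H_B$ has finitely many orbits on $Z\cap B$; choose
representatives $z_1,\dots,z_N$. Recall that $x\equiv_\infty\sigma(x)$ for
$\sigma\in H_B$.

\medskip
\emph{Step 1: the critical path of a point.} Set
\[
I(x):=\{\gamma\mid B(x,\gamma)\subset B\text{ and }B(x,\gamma)\text{ is
critical}\},\qquad D(x):=\bigcap_{\gamma\in I(x)}B(x,\gamma).
\]
The set $I(x)$ is a definable interval starting at the radius of $B$. If its
supremum $\lambda$ is finite, then $D(x)=B(x,\lambda)$; otherwise
$D(x)=\{x\}$. We note three facts.
\begin{itemize}
\item[(a)] If $y\in D(x)$, then $I(y)\supset I(x)$ and $D(y)\subset D(x)$.
\item[(b)] $D(x)$ meets $Z$. Indeed, all critical balls meet $Z$, so a point
of $Z$ nearest to $x$ (Lemma~\ref{lem:near}) lies in $D(x)$.
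\item[(c)] If $x\equiv_{m+2}x'$, then $I(x)=I(x')$. This follows from
Lemmas~\ref{lem:basic}~(2) and \ref{lem:stable}~(2). In particular, $I$ takes
finitely many values on $Z\cap B$.
\end{itemize}

\emph{Step 2: deep points.} Call $x$ \emph{deep} if $I(y)=I(x)$ for all
$y\in D(x)$. Then the following hold.
\begin{itemize}
\item[(d)] If $x$ is deep, then $D(x)$ is a point or an $(m+3)$-stable ball.
Indeed, if $D(x)$ is a critical ball, then none of its proper closed subballs
is critical. So its children are $m$-stable, and Lemma~\ref{lem:stable}~(3)
applies.
\item[(e)] If $x$ is deep and $x\equiv_{m+3}x'$, then $x'$ is deep. Indeed,
$I(x')=I(x)$, and each point of $D(x')$ is $\equiv_{m+2}$-equivalent to a point
of $D(x)$; now use (c).
\item[(f)] Each $D(x)$ contains a deep point of $Z$. By (b) and (c), we can
choose $z\in Z\cap D(x)$ with $I(z)$ maximal. For $y\in D(z)$, choose
$z'\in Z\cap D(y)$. Then $z'\in D(x)$ and $I(z')\supset I(y)\supset I(z)$ by
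(a), so $I(y)=I(z)$.
\end{itemize}

\emph{Step 3: a set with finitely many classes.} Let $W$ be the set of points
of $B$ which are $\equiv_{m+3}$-equivalent to a deep point of $Z\cap B$. It is
a finite union of $\equiv_{m+3}$-classes of $B$, and its points are deep by
(e).

Let $w\in W$. By (b) there is a $z\in Z\cap D(w)$, and $D(z)=D(w)$ because $w$
is deep. Choose $\sigma\in H_B$ with $\sigma(z)=z_i$ for some $i$. Then
$w\equiv_\infty\sigma(w)$ and $D(\sigma(w))=D(z_i)$. By (d), the
$\equiv_\infty$-class of $w$ is determined by $i$ and by the
$\equiv_{m+3}$-class of $w$. So $W$ consists of finitely many
$\equiv_\infty$-classes, and there is an $l\ge m+3$ such that $\equiv_l$ and
$\equiv_\infty$ agree on $W$. Since $W$ is a union of $\equiv_l$-classes of
$B$, we obtain:
\begin{equation}\label{eq:W}
\text{if $w\in W$, $w'\in B$ and $w\equiv_l w'$, then $w\equiv_\infty w'$.}
\end{equation}

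\emph{Step 4: $B$ is $(l+1)$-stable.} Let $x\equiv_{l+1}x'$. By (f), there is a
$w\in W\cap D(x)$. If $w=x$, we are done by \eqref{eq:W}. Otherwise set
$\gamma:=v(x-w)$, $c:=\Bo(x,\gamma)$ and $c':=\Bo(x',\gamma)$. As
$\gamma\ge\sup I(x)$, the ball $c$ is $m$-stable by
Lemma~\ref{lem:stable}~(1).

Let $\beta$ be the bijection at radius $\gamma$ given by $x\equiv_{l+1}x'$.
Choose $w'\in\beta(\Bo(w,\gamma))$ with $w'\equiv_l w$. By \eqref{eq:W},
$w'\equiv_\infty w$. Now fix any $L\ge l+1$, and let $\beta_L$ be the
bijection at radius $\gamma$ given by $w\equiv_{L+1}w'$. Like $\beta$, it goes
from the children of $B(x,\gamma)$ to those of $B(x',\gamma)$. The child
$c'':=\beta_L(c)$ contains a point $x''\equiv_L x$. By
Lemmas~\ref{lem:basic}~(2) and \ref{lem:stable}~(2),
\[
(c'',x'')\equiv_\infty(c,x)\equiv_\infty(c',x').
\]
If $c''=c'$, this says $x''\equiv_\infty x'$. For $\delta=\rv$ we are always in
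this case, because $\beta$ and $\beta_L$ are translations which agree on the
child containing $w$. If $c''\ne c'$, then $\delta=v$, so the transposition of
$c'$ and $c''$ is admissible, and Lemma~\ref{lem:basic}~(4) again gives
$x''\equiv_\infty x'$. Thus $x\equiv_L x'$ for all $L$. This proves $(*_j)$.
\end{proof}

\subsection{Nearest points in classes}

By Proposition~\ref{prop:stab} and model completeness, each coloring of $K^n$
is $m$-stable for some $m$. By a \emph{class} we now mean an
$\equiv_\infty$-class; these are definable sets.

\begin{prop}\label{prop:near}
If $C\subset K^n$ is a class and $y\in K^n$, then $v(y-x)$ attains a maximum
for $x\in C$. In particular, $C$ is closed.
\end{prop}

\begin{proof}
The statement is first order, so we work in $\bbK$. Let $C'$ be the class of
$y$; we may assume $C'\ne C$. Let $\Delta$ be the set of $\gamma$ such that some
closed ball of radius $\gamma$ meets both $C$ and $C'$. By
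Definition~\ref{def:eq}, for $\gamma\in\Delta$ \emph{every} ball $B(x,\gamma)$
with $x\in C\cup C'$ meets both classes. So it suffices to show that $\Delta$
has a maximum.

Suppose instead that $\Delta=(-\infty,\lambda)$ with
$\lambda\in\Gamma\cup\{\infty\}$. Choose a non-trivially valued $M$ over which
$C$ and $C'$ are defined. Set $E(x):=B(x,\lambda)$, or $E(x):=\{x\}$ if
$\lambda=\infty$. No $E(x)$ meets both classes. Choose $y\in C\cup C'$ anew,
such that $j:=d_M(E(y))$ is maximal. By symmetry we may assume $y\in C'$.

By saturation, there is a $\gamma<\lambda$ such that the interval
$[\gamma,\lambda)$ contains no value of the small field $M(y)\alg$. Set
$B:=B(y,\gamma)$. Then every point of $B$ which is algebraic over $M(y)$ lies
in $E(y)$. If an $M$-variety meets $B$, then it does so in such a point, by
model completeness. Hence $d_M(B)=j$.

Choose $x\in C\cap B$. By maximality of $j$, some $z\in E(x)\subset B$ has
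transcendence degree at most $j$ over $M$. By Proposition~\ref{prop:key}, there
is a $\sigma\in H_B$ with $\pi(\sigma(z))=\pi(y)$. As $\pi(y)$ has
transcendence degree $j$, the point $\sigma(z)\in B$ is algebraic over $M(y)$,
so it lies in $E(y)$. Then $\sigma(x)\in C\cap E(y)$, a contradiction.
\end{proof}

\subsection{Constructing the maps}

\begin{prop}\label{prop:map}
Let $K$ be good. If $(B,x)\equiv_\infty(B',x')$, then there is a bijective
$\delta$-map $B\to B'$ which preserves colors and sends $x$ to $x'$.
\end{prop}

\begin{proof}
Write $y\equiv y'$ for $(B,y)\equiv_\infty(B',y')$. By
Proposition~\ref{prop:stab} and Lemma~\ref{lem:stable}~(2), this relation
equals $\equiv_m$ for some $m$. So we have:
\begin{itemize}
\item[$(\dagger)$] if $a\equiv a'$ and $B(a,\gamma)\subset B$, then there is an
admissible bijection $\beta$ from the children of $B(a,\gamma)$ to those of
$B(a',\gamma)$ which matches the children containing $a$ and $a'$, and under
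which corresponding children meet the same $\equiv$-classes.
\end{itemize}
By a \emph{partial map} we mean a bijective $\delta$-map $\phi\colon A\to A'$
between subsets of $B$ and $B'$ with $\phi(x)=x'$ and $a\equiv\phi(a)$ for all
$a\in A$.

\medskip
\emph{Spherically complete fields.} Call a set \emph{full} if, whenever it
meets two children of a closed ball, it meets all of them. By Zorn's lemma,
there is a maximal partial map with $A$ and $A'$ full. By symmetry it suffices
to show $A=B$. Suppose that $y\in B\setminus A$.

Assume first that $\gamma:=v(y-a)$ is maximal for some $a\in A$. Then $A$
misses one child of $B(a,\gamma)$, so it meets only the child containing $a$.
Likewise, $A'$ meets only one child of $B(\phi(a),\gamma)$. Take $\beta$ from
$(\dagger)$. For each other child $c$, choose $y_c\in c$ and $y_c'\in\beta(c)$
with $y_c\equiv y_c'$. Since $\beta$ is admissible, adding the pairs
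$(y_c,y_c')$ gives a larger partial map. Its domain and range are still full,
a contradiction.

Assume now that there is no nearest point in $A$. The balls
$B(\phi(a),v(y-a))$ with $a\in A$ form a chain, and by $(\dagger)$ each of them
meets the class $C':=\{y'\in B'\mid y\equiv y'\}$. Choose $y_0$ in their
intersection. By Proposition~\ref{prop:near}, $C'$ has a point $y'$ nearest to
$y_0$, and this point lies in all balls of the chain. For $a\in A$, choose
$a_1\in A$ with $v(y-a_1)>v(y-a)$. Then
\[
\delta(y-a)=\delta(a_1-a)=\delta(\phi(a_1)-\phi(a))=\delta(y'-\phi(a)),
\]
so we can add the pair $(y,y')$. A closed ball in which $y$ and $a$ lie in
different children has the same property for $a_1$ and $a$, and similarly in
$B'$. So fullness is preserved, again a contradiction.

\medskip
\emph{Complete separable fields.} Here $\delta(K)$ is countable. By
Lemma~\ref{lem:aut} and compactness, the class of a point $y$ is determined by
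finitely many values $\delta(g_i(y))$, so there are countably many classes.
Choose countable sets $A_0\ni x$ and $A_0'\ni x'$ which are dense in each class
of $B$ and of $B'$, respectively. We build a partial map $A_0\to A_0'$ by
back-and-forth.

Let $\phi$ be a finite partial map and let $y\in A_0$ be outside its domain.
Let $a$ be a nearest point of the domain and take $\beta$ from $(\dagger)$ at
radius $\gamma:=v(y-a)$. If $\delta=\rv$, then $\beta$ agrees with $\phi$ on the
children meeting the domain. If $\delta=v$, we can arrange this by finitely
many transpositions, since by $(\dagger)$ the balls $\Bo(a_1,\gamma)$ and
$\Bo(\phi(a_1),\gamma)$ meet the same classes for each $a_1$ in the domain that
lies in $B(a,\gamma)$. The open set $\beta(\Bo(y,\gamma))$ contains some
$y'\in A_0'$ with $y\equiv y'$, and we add the pair $(y,y')$.

The resulting map extends by continuity to a bijective $\delta$-map
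$B\to B'$. It preserves classes, and hence colors, because classes are closed
by Proposition~\ref{prop:near}.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{thm:full}
Let $(\chi_q)_{q\in Q}$ be a family of colorings defined over $R$. There are
$m\in\mathbb N$ and polynomials $g_1,\dots,g_r$ over $R$ such that the
following holds in every good model $K$ of $T_R$.
\begin{enumerate}
\item Let $B\ni x$ and $B'\ni x'$ be congruent balls, colored by $\chi_q$ and
$\chi_{q'}$. A bijective $\delta$-map $\phi\colon B\to B'$ with $\phi(x)=x'$ and
$\chi_{q'}\circ\phi=\chi_q$ exists if and only if
$(B,x)\equiv_{m+2}(B',x')$. In particular, its existence is a definable
condition on $q,q',B,B',x,x'$.
\item If $\delta(g_i(q))=\delta(g_i(q'))$ for all $i$, then
$\chi_{q'}\circ\phi=\chi_q$ for some bijective $\delta$-map $\phi$ of $K^n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:stab} and compactness, there is one $m$ such that
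$K^n$ is $m$-stable for all $\chi_q$ in all models of $T_R$. Now (1) follows
from Lemma~\ref{lem:basic}~(1), Lemma~\ref{lem:stable}~(2) and
Proposition~\ref{prop:map}.

Let $\theta(q,q')$ be the formula stating that $(K^n,0)$, colored by $\chi_q$,
is $\equiv_{m+2}$-equivalent to $(K^n,0)$, colored by $\chi_{q'}$. Suppose
that $\delta(g(q))=\delta(g(q'))$ in some $\bbK$, for all polynomials $g$ over
$R$. Lemma~\ref{lem:aut} gives an automorphism $\sigma$ with $\sigma(q)=q'$ and
$\delta \circ \sigma = \delta$, so $\chi_{q'}\circ\sigma=\chi_q$. Hence
$\theta(q,q')$ holds. By compactness, finitely many of the conditions already
imply $\theta(q,q')$ modulo $T_R$, and (2) follows from (1).
\end{proof}

Theorem~\ref{thm:main} is the case of characteristic functions. For
Corollary~\ref{cor:finite}, take $R=\bbZ$ and $\chi_q=v\circ f_q$, where $f_q$
is the polynomial with coefficients $q$. If $q$ has entries in $k$, then each
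$v(g_i(q))$ is $0$ or $\infty$, so $N=2^r$ works.

\section{Results on trees and varieties}\label{sec:res}

In this section, $\delta=\rv$.

\subsection{Stratifications}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
Let $X$ be defined over a small field $M\subset K$, and let $K\subset\bbK$.
Starting with $Z_n:=\bbK^n$, we construct $M$-varieties $Z_j$ of dimension at
most $j$. Suppose that $Z_n,\dots,Z_j$ are given. For a coordinate projection
$\pi$ to $\bbK^j$ and $y\in\bbK^j$, let $\chi_{\pi,y}$ be the coloring given by
the sets $X,Z_n,\dots,Z_j$ and $\pi^{-1}(y)$. Choose $m$ for this family as in
Theorem~\ref{thm:full}.

Let $\Phi_N(B)$ be the following first order statement about a closed ball
$B$. For some $\pi$, the fibers of $\pi$ on $Z_j\cap B$ have at most $N$
points, and for all $y,y'\in\pi(B)$, the colorings $\chi_{\pi,y}$ and
$\chi_{\pi,y'}$ of $B$ are $\equiv_{m+2}$-equivalent at suitable base points.

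If $d_M(B)\ge j$, then $\Phi_N(B)$ holds for some $N$ by
Proposition~\ref{prop:key}. (If $d_M(B)>j$, keep any $j$ of the coordinates
provided there; in this case $Z_j\cap B=\emptyset$.) By saturation, there are
an $N$ and an $M$-variety $Z_{j-1}$ of dimension at most $j-1$ such that
$\Phi_N(B)$ holds whenever $B\cap Z_{j-1}=\emptyset$. The same is then true in
$K$, where Theorem~\ref{thm:full} provides the risometries.

Set $S_j:=Z_0\cup\dots\cup Z_j$. On a ball disjoint from $S_{j-1}$, we have
$S_i=Z_j\cup\dots\cup Z_i$ for $i\ge j$. So these risometries preserve all
$S_i$.
\end{proof}

\subsection{The skeletons}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The group $G_B$ consists of the translations induced by the differences
$x'-x$, for $x\equiv_\infty x'$ in $B$. So it is definable uniformly in $B$. It
is therefore a closed subgroup of $k^n$, and $\rho$ is definable. If $B$ meets
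$X$, then the children meeting $X$ contain a coset of $G_B$, whence
$\rho(B)\le\dim X$.

Take $S_j$ and $N$ from Theorem~\ref{thm:strat}. If a closed ball $b$ is
disjoint from $S_j$, then $G_b$ projects onto $k^{j+1}$. Hence
\begin{equation}\label{eq:meet}
\text{every closed ball $b$ with $\rho(b)=j$ meets $S_j$.}
\end{equation}
Let $\Sigma_j$ be the set of children of $B$ containing a closed ball $b$ with
$\rho(b)=j$. It is definable and invariant under $G_B$, and
$\dim\Sigma_j\le j$ by \eqref{eq:meet}. So $\Sigma_j=\emptyset$ for
$j<\rho(B)$, which completes the proof of (1).

Now let $j=\rho(B)$. Then $\Sigma_j$ is a union of finitely many cosets of
$G_B$, and their number is bounded independently of $B$. Each coset has
dimension $j$, so it contains a child $c$ disjoint from $S_{j-1}$. Any finite
subset of $c$ lies in a closed subball, so by Theorem~\ref{thm:strat} the
risometries of $B$ preserving $X$ have at most $N$ orbits meeting $S_j\cap c$.
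Choose a point in each of these orbits, for one such $c$ in each coset. A ball
$b\subsetneq B$ with $\rho(b)=j$ can be moved into one of the chosen children.
There it meets $S_j$ by \eqref{eq:meet}, so it can be moved further to contain
a chosen point. Adding one arbitrary point takes care of $b=B$.
\end{proof}

\subsection{Riso-triviality}

The following lemma adapts arguments of \cite{BWH}.

\begin{lem}\label{lem:slice}
Let $K$ be spherically complete.
\begin{enumerate}
\item If $B$ and $B'$ are congruent balls, then every $\rv$-map from a
non-empty subset of $B$ into $B'$ extends to a risometry $B\to B'$.
\item Let $B=B_1\times B_2\subset K^{n_1}\times K^{n_2}$ be a ball, let $\phi$
be a risometry of $B$ and let $b\in B_2$. Then the first component of
$\phi(x_1,b)$ defines a risometry $\psi$ of $B_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a maximal extension $\phi\colon A\to A'$ and suppose
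$y\in B\setminus A$. If $a\in A$ is nearest to $y$, we can send $y$ to
$\phi(a)+y-a$. If there is no nearest point, we can send $y$ to any point of
$\bigcap_{a}B(\phi(a),v(y-a))$, as in the proof of
Proposition~\ref{prop:map}. So $A=B$, and by symmetry $A'=B'$.

(2) Clearly $\psi$ is an $\rv$-map. By (1), its inverse extends to an injective
map $B_1\to B_1$, so $\psi$ is surjective.
\end{proof}

\begin{cor}\label{cor:triv}
Let $K$ be spherically complete and let $(\chi_q)_q$ be a definable family of
colorings. The set of $(q,B,W)$ such that $\chi_q$ is $W$-riso-trivial on $B$ is
definable, over the same parameters.

In particular, let $K=k((t^{\bbQ}))$ and let $X\subset\bbA^n_k$ be a variety.
The largest dimension of a subspace $W$ such that $X(K)$ is $W$-riso-trivial on
$\Bo(a,0)$ is a constructible function of $a\in k^n$.
\end{cor}

\begin{proof}
We may quantify over the lift $\tilde W$. The group $\mathrm{GL}_n(\cO)$
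normalizes the risometries, so after enlarging the family by these coordinate
changes, it suffices to treat $\tilde W=0\times K^{n_2}$. Write
$B=B_1\times B_2$, and for $b\in B_2$ set $\chi^b(x_1,x_2):=\chi(x_1,b)$. We
claim that $\chi$ is riso-trivial along $\tilde W$ if and only if some
risometry of $B$ carries $\chi$ to $\chi^b$. This condition is definable by
Theorem~\ref{thm:full}.

One direction is clear. Conversely, suppose that $\chi=\chi'\circ\phi$, where
$\phi$ is a risometry and $\chi'$ does not depend on $x_2$. With $\psi$ from
Lemma~\ref{lem:slice}~(2), we have $\chi^b=\chi'\circ(\psi\times\mathrm{id})$,
and $\psi\times\mathrm{id}$ is a risometry of $B$. This proves the claim.

For the last statement, note that by quantifier elimination, a formula over the
trivially valued field $k$ is equivalent to a Boolean combination of
polynomial equations over $k$, on all tuples $a$ for which $k(a)$ is trivially
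valued.
\end{proof}

\subsection{Canonical stratifications of varieties}\label{sub:var}

Let $K=k((t^{\bbQ}))$, let $X$ be a variety over $k$ and let $a\in X(k)$. We
first recall from \cite{Mon}, in a form convenient for us, why leading terms
are intrinsic.

For distinct $x,y\in U_a(X)$, let $\gamma$ be the minimum of $v(g(x)-g(y))$ for
$g$ in the local ring $(\cO_{X,a},\fm_a)$. The minimum exists: in any affine
embedding it equals $v(x-y)$. By the product rule, $v(g(x)-g(y))>\gamma$ for
$g\in\fm_a^2$. So $g\mapsto g(x)-g(y)$ induces a non-zero $k$-linear map
\[
\fm_a/\fm_a^2\longrightarrow B(0,\gamma)/\Bo(0,\gamma),
\]
where the balls are taken in $K$. A \emph{risometry of $U_a(X)$} is a bijection
preserving $\gamma$ and this map, for all pairs $x,y$. In an affine embedding,
these data are equivalent to $\rv(x-y)$. By Lemma~\ref{lem:slice}~(1), the
risometries of $U_a(X)$ are thus exactly the restrictions of the risometries of
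$\Bo(a,0)$ which preserve $X$. An \'etale morphism induces a bijection on the
sets $U_a$, since $\cO$ is Henselian, and an isomorphism on cotangent spaces.
So it identifies the groups of risometries.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Set $S_j:=X$ for large $j$. Suppose that $S_i$ is defined for $i\ge j$, with
$\dim S_j\le j$. Call $a\in S_j(k)$ \emph{regular} if $S_j$ is smooth of
dimension $j$ at $a$ and the risometries of $U_a(X)$ which preserve all $S_i$,
$i\ge j$, act transitively on $U_a(S_j)$. Let $S_{j-1}$ be the Zariski closure
of the set of non-regular points. Properties (1) and (2) and the minimality
are then clear, once we know that $\dim S_{j-1}\le j-1$.

To prove this, we may assume $X\subset\bbA^n$. Color by the sets $S_i$,
$i\ge j$. By Theorem~\ref{thm:full}, transitivity at $a$ is expressed by a
formula $\theta(a)$ over $k$, namely that $y\equiv_{m+2}a$ for all
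$y\in S_j\cap\Bo(a,0)$. As in Corollary~\ref{cor:triv}, $\theta$ defines a
constructible set on trivially valued tuples. It suffices to show that this
set contains the generic point of each $j$-dimensional component $V$ of $S_j$.

Let $a\in V(\bbK)$ be generic over $k$, with $k(a)$ trivially valued, and let
$y\in S_j(\bbK)\cap\Bo(a,0)$. If a polynomial $g$ over $k$ does not vanish on
$V$, then $g(a)$ is a unit, so $\rv(g(y))=\rv(g(a))$. In particular, $y$ lies
on no other component of $S_j$. So if $g$ vanishes on $V$, then
$g(y)=g(a)=0$. By Lemma~\ref{lem:aut}, some $\sigma\in\Aut_{\rv}(k)$ sends $a$
to $y$. Hence $y\equiv_\infty a$, and $\theta(a)$ holds.

We prove (3) by descending induction on $j$. Since $f$ is open, taking
preimages commutes with closure. So it suffices to show that a point of
$S_{j+r}(Y)=f^{-1}(S_j(X))$ is regular if and only if its image is. Locally on
$Y$, the map $f$ is an \'etale map followed by the projection
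$X\times\bbA^r\to X$, and regularity is invariant under \'etale maps. So we may
assume that $f$ is this projection, with $X\subset\bbA^n$.

The smoothness conditions at $a$ and at $(a,b)$ are equivalent. If $a$ is
regular, then so is $(a,b)$, by taking products of risometries with
translations. Conversely, let $(a,b)$ be regular and let $y\in U_a(S_j)$. Some
risometry of $\Bo((a,b),0)$ preserves the sets $S_i\times\bbA^r$ for $i \ge j$
and sends $(a,b)$ to $(y,b)$. By Lemma~\ref{lem:slice}~(2), it induces a
risometry of $\Bo(a,0)$ which preserves these $S_i$ and sends $a$ to $y$. So
$a$ is regular.
\end{proof}

\section{Possible generalizations}\label{sec:gen}

\subsection{Definable risometries}

The existence of our risometries is a definable condition, but we do not claim
that the maps themselves can be chosen definable. In residue characteristic
$0$, the t-stratifications of \cite{Hal14} do come with definable risometries.
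We do not know whether Theorem~\ref{thm:strat} can be strengthened in this
way. Nor have we determined which iterated skeletons occur in
Theorem~\ref{thm:tree}; over $\bbQ_p$, the corresponding realization theorem
is in \cite{Hal10}.

\subsection{Local fields of positive characteristic}

Our results say nothing about $\mathbb F_q((t))$ or about Poincar\'e series
over that field. The obstacle appears already in Lemma~\ref{lem:aut}. Over
$\mathbb F_q((t))$, the leading terms of finitely many polynomials in $a$
cannot decide whether $u^p-u=a$ has a solution. A description of the trees
there would have to involve further invariants, such as conductors of wild
extensions.

\end{document}
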